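\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Delta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mumax}{\mu_{\alpha,\max}}
\newcommand{\mumin}{\mu_{\alpha,\min}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the generic nefness of tangent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
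\subjclass[2020]{14E99, 14F17, 32M25}

\begin{abstract}
Ou proved that a $\Q$-factorial log canonical projective variety with nef anticanonical class has generically nef tangent sheaf. We give a simpler proof of this theorem and of its version for movable curve classes. Weak positivity, flattening and ramified base change are replaced by the restriction of a pluricanonical form to the diagonal of a fiber power.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The sign of the canonical class of a complex projective variety often controls the slopes of its whole cotangent sheaf. The first result of this kind is Miyaoka's theorem \cite{Miy87}: on a projective manifold with pseudoeffective canonical class, the cotangent bundle is generically nef. Here a torsion-free sheaf on a normal projective variety of dimension $n$ is called \emph{generically nef} if it restricts to a nef bundle on every Mehta--Ramanathan-general curve. Such a curve is cut out by general members of sufficiently high multiples of arbitrary ample divisors $H_1,\dots,H_{n-1}$.

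The counterpart for the anticanonical class was conjectured by Peternell \cite{Pet12} and proved by Ou \cite[Theorem 1.3]{Ou23}. Our purpose is to give a simpler proof of it.

\begin{thm}\label{thm-main}
Let $X$ be a $\Q$-factorial log canonical complex projective variety with $\dim X\geqslant 2$. If $-K_X$ is nef, then $T_X=(\Omega_X^1)^*$ is generically nef.
\end{thm}

Before Ou's work, Cao \cite{Cao13} and Guenancia \cite{Gue16} had treated polarizations with $H_1=\dots=H_{n-1}$ analytically. For later extensions beyond the projective setting, see \cite{MWWZ25} and \cite{IJZ26}. Theorem \ref{thm-main} follows from a stronger statement about movable classes \cite[Theorem 1.4]{Ou23}, which we also prove in full.

\begin{thm}\label{thm-mov}
Let $X$ be a $\Q$-factorial log canonical complex projective variety with $-K_X$ nef. Then $\alpha\cdot c_1(Q)\geqslant 0$ for every movable curve class $\alpha$ and every non-zero torsion-free quotient $Q$ of $T_X$.
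\end{thm}

We keep Ou's reduction of the problem. The positive part $\cF$ of the Harder--Narasimhan filtration of $T_X$ is a foliation, and a count of sections due to Campana and P\u aun \cite{CP19} shows that it is induced by a rational map. A quotient of $T_X$ of negative degree would then contradict the case $D=0$ of the next theorem. This is \cite[Theorem 1.10]{Ou23}, which refines a result of Chen and Zhang \cite{CZ13}.

\begin{thm}\label{thm-fol}
Let $(X,D)$ be a $\Q$-factorial log canonical projective pair such that $-(K_X+D)$ is nef. Suppose that the foliation $\cF$ is induced by a dominant rational map $X\dashrightarrow Y$, where $0<\dim Y<\dim X$. Write $D_{ver}$ for the part of $D$ which does not dominate $Y$. Then the class $K_{\cF}-K_X-D_{ver}$ is pseudoeffective.
\end{thm}

The main difficulty lies in Theorem \ref{thm-fol}, and this is the part which we simplify. Ou derives it from a pseudoeffectivity theorem of Druel \cite[Proposition 4.1]{Dru17}. The usual proof of such a theorem has three stages (see \cite[Section 4]{Dru17}, and the exposition in \cite[Sections 1.1--1.2]{Cla17}).
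\begin{enumerate}
\item Flattening produces a model on which $K_{\cF}$ is computed by $K_{X/Y}$ minus the ramification divisor.
\item A ramified base change removes the ramification divisor.
\item Campana's logarithmic version \cite[Theorem 4.13]{Cam04} of Viehweg's weak positivity theorem \cite{Vie83} is applied to the new family.
\end{enumerate}
There is also an analytic proof, based on the plurisubharmonic variation of Bergman kernels \cite{BP08} and on Ohsawa--Takegoshi estimates near the singular fibers (see \cite[Section 3]{CaoP25}).

Our argument needs none of these. In outline, it runs as follows. Let $W$ be a smooth model of the variety of $s$-tuples of points lying on one leaf of $\cF$. Nadel vanishing gives a twisted pluricanonical form on $W$ which is non-zero on the diagonal, and the twist needed from the base does not depend on $s$. Near any regular point of $\cF$, even a point of a multiple fiber or of a contracted divisor, the $s$-tuples lying on one local leaf form a \emph{manifold} $\Lambda$. The form therefore extends to $\Lambda$ by Hartogs' theorem. Along the diagonal, the canonical class of $\Lambda$ is
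\[
K_X+(s-1)K_{\cF}.
\]
We restrict the form to the diagonal, divide by $s$, and let $s$ tend to infinity.

The use of fiber powers is Viehweg's idea \cite{Vie83}, and restriction to their diagonals is also a known device (see \textit{e.g.} \cite{CaoP17}). The form on $W$ is produced by an argument of Popa and Schnell \cite{PS14}. In proofs of weak positivity, these tools are followed by a comparison of direct images across the singular fibers, using duality theory on the singular fiber power. The new point here, as far as we know, is the extension to $\Lambda$. It takes the place of that comparison and of stages (1) and (2) at the same time.

We prove every step of the argument, including the algebraicity of $\cF$. Besides textbook material, such as resolution of singularities, Chow varieties and Nadel vanishing, we quote only the general properties of slopes listed in Section \ref{section:slopes}. The original proof uses these as well. We do not revisit the applications given in \cite{Ou23}.

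Section \ref{section:pre} deals with slopes and foliations. The argument on fiber powers occupies Section \ref{section:powers}, and the three theorems are deduced in Section \ref{section:proofs}.

\section{Preliminary}\label{section:pre}

All varieties are defined over $\C$, and boundary divisors have rational coefficients. We abbreviate simple normal crossing to snc.

\subsection{Slopes and Harder--Narasimhan filtrations}\label{section:slopes}

Let $X$ be a normal $\Q$-factorial projective variety. A class $\alpha\in N_1(X)_{\mathbb R}$ is \emph{movable} if it is non-negative on effective divisors, and hence on pseudoeffective ones. For such a class and a non-zero torsion-free sheaf $E$, put $\mu_\alpha(E)=\alpha\cdot c_1(E)/\rank E$. The sheaf $E$ has a Harder--Narasimhan filtration, whose graded pieces are torsion-free and semistable with strictly decreasing slopes \cite[Section 2]{GKP16}. The first slope $\mumax(E)$ is the largest slope of a subsheaf. The last one, $\mumin(E)=-\mumax(E^*)$, is the smallest slope of a torsion-free quotient. In particular, $E$ has no non-zero section if $\mumax(E)<0$. The tensor product theorem (\cite{CP11}, \cite[Section 4]{GKP16}) states that
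\begin{equation}\label{eq:tensor}
\mumax\big((E\otimes E')^{**}\big)=\mumax(E)+\mumax(E').
\end{equation}

Two more facts serve only to pass from Theorem \ref{thm-mov} to Theorem \ref{thm-main}. If $\alpha$ is the class of a Mehta--Ramanathan-general curve $C$, then the Harder--Narasimhan filtration of $E$ restricts to that of $E|_C$ (\cite[Theorem 6.1]{MR82}, \cite[Section 3]{Miy87}). A vector bundle on a smooth projective curve is nef if it has no quotient bundle of negative degree \cite[Theorem 6.4.15]{Laz04}.

\subsection{Foliations and tuples of points on a leaf}

Let $X$ be a normal projective variety of dimension $n$. A \emph{foliation} is a saturated subsheaf $\cF\subseteq T_X$ with $[\cF,\cF]\subseteq\cF$, and we put $K_{\cF}=-c_1(\cF)$. We write $r=\rank\cF$ and $d=n-r$, and we always assume that $0<r<n$.

A dominant rational map $f\colon X\dashrightarrow Y$ \emph{induces} the foliation which equals $\ker \mathrm{d}f$ at the generic point. Composing $f$ with a generically finite map $Y\dashrightarrow\p^d$ does not change this foliation. If the leaf of $\cF$ through a general point has Zariski closure of dimension $r$, then $\cF$ is induced by a rational map, namely the map to the Chow variety sending a point to the closure of its leaf \cite[Lemma 3.2]{AD13}.

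Let $U\subseteq X$ be the open set on which $X$ is smooth and $\cF$ is a subbundle of $T_X$. Its complement has codimension at least $2$. By the Frobenius theorem, $U$ is covered by \emph{foliated charts} $V=P\times T$. Here $P\subseteq\C^r$ and $T\subseteq\C^d$ are polydiscs, and $\cF$ is tangent to the slices $P\times\{t\}$. For $s\geqslant 2$, put
\[
\Lambda_s(V)=V\times_T\dots\times_T V=P^s\times T\subseteq X^s.
\]
This is a connected manifold of dimension $sr+d$, which contains $V$ as the diagonal. Its germ at a point of the diagonal does not depend on the chart. Its tangent space at such a point consists of the tuples $(v_1,\dots,v_s)$ with $v_i-v_1\in\cF$ for all $i$. We thus have isomorphisms, independent of the chart,
\begin{equation}\label{eq:diagonal}
N_{V/\Lambda_s(V)}\cong\cF^{\oplus(s-1)}|_V,
\qquad
\omega_{\Lambda_s(V)}|_V\cong\cO_V\big(K_X+(s-1)K_{\cF}\big).
\end{equation}

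The second isomorphism will be used in Section \ref{section:powers}. The first one gives the algebraicity statement of \cite[Theorem 1.1]{CP19}. We reproduce the argument of Campana and P\u aun, which descends from \cite{Har68}, \cite{Bos01} and \cite{BM16}. The rational connectedness of the leaves is not needed.

\begin{prop}\label{prop-alg}
Suppose that $X$ is $\Q$-factorial and that $\mumin(\cF)>0$ for some movable class $\alpha$. Then the foliation $\cF$ is induced by a dominant rational map.
\end{prop}

\begin{proof}
Let $Z\subseteq X\times X$ be the Zariski closure of $\Lambda_2(V)$. By the identity theorem and the connectedness of $U$, it is irreducible and independent of $V$. Choose an ample Cartier divisor $A$ such that $\cF(A)$ is globally generated. Then $r$ general sections give an injection $\cF^*\hookrightarrow\cO_X(A)^{\oplus r}$. Put $L=\pr_1^*A+\pr_2^*A$.

A non-zero element of $H^0(Z,mL)$ does not vanish identically on $\Lambda_2(V)$. It therefore has a finite order of vanishing $k$ along the diagonal, which is the same for all $V$. By \eqref{eq:diagonal}, its leading term is a non-zero element of
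\[
S_{k,m}=H^0\big(U,\Sym^k\cF^*\otimes\cO_X(2mA)\big).
\]
(The leading term is algebraic, since it is computed by differentiating along local sections of $\cF$ in the second variable.) Filtering by $k$, we get $h^0(Z,mL)\leqslant\sum_k\dim S_{k,m}$.

By \eqref{eq:tensor}, we have $S_{k,m}=0$ for $k>cm$, where $c=2\alpha\cdot A/\mumin(\cF)$. The injection above bounds the remaining terms, so that
\[
h^0(Z,mL)\leqslant\sum_{0\leqslant k\leqslant cm}\binom{k+r-1}{r-1}\,h^0\big(X,(k+2m)A\big)=O(m^{n+r}).
\]
Hence $\dim Z\leqslant n+r$. For general $x\in X$, the fiber of $\pr_1\colon Z\to X$ over $x$ then has dimension at most $r$. It contains an open piece of the leaf through $x$, so the Zariski closure of this leaf has dimension $r$.
\end{proof}

\section{Pluricanonical forms on fiber powers}\label{section:powers}

Let $H$ be a hyperplane in $\p^d$. The following lemma is a variant of \cite[Theorem 1.4]{PS14}, proved by the same method. What matters for us is that the twist does not depend on $\dim W$.

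\begin{lemma}\label{lem-gen}
Let $h\colon W\to\p^d$ be a morphism from a smooth projective variety. Let $B$ be an effective $\Q$-divisor with $(W,B)$ klt, and let $N$ be a nef and big $\Q$-divisor. Suppose that $L=m(K_W+B+N)$ is integral, where $m$ is a positive integer. Then $h_*\cO_W(L)\otimes\cO(m(d+1))$ is globally generated.
\end{lemma}

\begin{proof}
We may assume that $\cE=h_*\cO_W(L)$ is non-zero. Let $l\geqslant0$ be the least integer such that $\cE(l)$ is globally generated. Let $\mathfrak b$ be the base ideal of $|L+lh^*H|$, and let $\Gamma$ be a general member of this system. Put $c=1-1/m$, and let $\cJ$ be the multiplier ideal of $B+c\Gamma$.

Take a log resolution $\rho\colon W'\to W$ of $B$ and $\mathfrak b$, and write $\mathfrak b\cO_{W'}=\cO_{W'}(-R)$. Since $\Gamma$ is general, $c<1$ and $(W,B)$ is klt, we have
\[
\cJ=\rho_*\cO_{W'}\big(K_{W'/W}-\lfloor\rho^*B+cR\rfloor\big)\supseteq\rho_*\cO_{W'}(-R)\supseteq\mathfrak b.
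\]
As $\cE(l)$ is globally generated, all local sections of $\cE$ vanish along $\mathfrak b$. It follows that $h_*(\cO_W(L)\otimes\cJ)=\cE$.

For every integer $j\geqslant cl$, the divisor
\[
L+jh^*H-(K_W+B+c\Gamma)\sim_{\Q}N+(j-cl)h^*H
\]
is nef and big. By Nadel vanishing \cite[Theorem 9.4.8]{Laz04}, the sheaf $\cO_W(L+jh^*H)\otimes\cJ$ has no higher cohomology. Taking $j\gg0$ in the Leray spectral sequence, we see that $R^ih_*(\cO_W(L)\otimes\cJ)=0$ for $i>0$. Consequently $H^i(\p^d,\cE(j))=0$ for all $i>0$ and $j\geqslant cl$. By Castelnuovo--Mumford regularity, $\cE(\lceil cl\rceil+d)$ is globally generated. The minimality of $l$ gives $l<cl+1+d$, that is, $l<m(d+1)$.
\end{proof}

We come to the main step. The statement is a case of the known pseudoeffectivity theorems discussed in the introduction; our contribution is the proof. The \emph{horizontal part} of a divisor is formed by the components which dominate the base.

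\begin{prop}\label{prop-psef}
Let $X$ be a smooth projective variety, and let $\cF$ be the foliation induced by a surjective morphism $f\colon X\to\p^d$, where $0<d<\dim X$. Let $\D$ be a $\Q$-divisor with snc support and coefficients in $[0,1)$, and let $M$ be an ample $\Q$-divisor. Suppose that $K_X+\D+M$ is $\Q$-linearly equivalent to a $\Q$-divisor whose horizontal part is effective. Then $K_{\cF}+\D+M$ is pseudoeffective.
\end{prop}

\begin{proof}
Choose a dense affine open set $Y^\circ\subseteq\p^d\setminus H$ over which $X$ and all intersections of components of $\D$ are smooth, and put $X^\circ=f^{-1}(Y^\circ)$. After shrinking $Y^\circ$, we can find $m>0$, with $m\D$ and $mM$ integral, and a non-zero section $\sigma$ of $m(K_X+\D+M)$ on $X^\circ$. Fix an integer $s\geqslant2$.

\medskip\noindent
\emph{Step 1. We construct a form which is non-zero on the diagonal.}
Let $W^\circ$ be the connected component of the $s$-fold product $X^\circ\times_{Y^\circ}\dots\times_{Y^\circ}X^\circ$ which contains the diagonal copy of $X^\circ$. It is smooth of dimension $sr+d$. The divisor $\sum_i\pr_i^*\D|_{W^\circ}$ has snc support and coefficients in $[0,1)$. Let $\overline W$ be the closure of $W^\circ$ in $X^s$. Take a projective resolution $p\colon W\to\overline W$, isomorphic over $W^\circ$, such that the closure $B$ of this divisor in $W$ has snc support. Put
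\[
p_i=\pr_i\circ p,\qquad h=f\circ p_1,\qquad N=\sum_i p_i^*M,\qquad L=m(K_W+B+N).
\]
Then $(W,B)$ is klt, $N$ is nef and big, and $h^{-1}(Y^\circ)=W^\circ$.

Since $\omega_{Y^\circ}$ is trivial, we have $\omega_{W^\circ}\cong\bigotimes_ip_i^*\omega_{X^\circ}$. Thus $\prod_ip_i^*\sigma$ is a section of $L$ on $W^\circ$, and it does not vanish identically on the diagonal. By Lemma \ref{lem-gen}, it is an $\cO(Y^\circ)$-linear combination of global sections of $L+m(d+1)h^*H$. One of these, say $\tau$, does not vanish identically on the diagonal either. As $B\leqslant\sum_ip_i^*\D$, with equality on $W^\circ$, we may regard $\tau$ as a section of $\omega_W^{\otimes m}\otimes p^*\cL$, where
\[
\cL=\cO_{X^s}\Big(m\sum_i\pr_i^*(\D+M)+m(d+1)\pr_1^*f^*H\Big).
\]

\medskip\noindent
\emph{Step 2. We extend the form to $\Lambda_s(V)$.}
Let $V=P\times T$ be any foliated chart, not necessarily contained in $X^\circ$, and put $\Lambda=\Lambda_s(V)$. The map $f|_V$ factors through $T$. Hence $V\cap X^\circ=P\times T^\circ$, where $T^\circ$ is the complement of a proper analytic subset of $T$. The set $\Lambda^\circ=P^s\times T^\circ$ is connected, lies in the fiber power of $X^\circ$, and meets the diagonal. It is therefore contained in $W^\circ$, and it is open there because the dimensions agree. Since $\Lambda^\circ$ is dense in $\Lambda$, we also have $\Lambda\subseteq\overline W$.

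The rational map $p^{-1}$ now defines a meromorphic map $\varphi\colon\Lambda\dashrightarrow W$, which extends the inclusion $\Lambda^\circ\subseteq W^\circ$. As $\Lambda$ is smooth and $W$ is projective, $\varphi$ is holomorphic outside an analytic subset of codimension at least $2$. Away from this subset, the pull-back $\varphi^*\tau$ is a holomorphic pluricanonical form with values in $\cL|_\Lambda$. By Hartogs' theorem, $\tau|_{\Lambda^\circ}$ thus extends to a holomorphic section of $\omega_\Lambda^{\otimes m}\otimes\cL|_\Lambda$ on all of $\Lambda$.

\medskip\noindent
\emph{Step 3. We restrict the form to the diagonal.}
By \eqref{eq:diagonal}, the restriction of $\tau$ to the diagonal $X^\circ\subseteq W^\circ$ is a non-zero rational section of $\cO_X(mG_s)$, where
\[
G_s=K_X+(s-1)K_{\cF}+s(\D+M)+(d+1)f^*H.
\]
By Step 2 and \eqref{eq:diagonal}, this section extends holomorphically to every foliated chart. These charts cover $X$ up to a subset of codimension at least $2$, so the section has no poles. Hence $G_s$ is $\Q$-linearly equivalent to an effective divisor. Finally, the class of $G_s/s$ converges to that of $K_{\cF}+\D+M$ as $s\to\infty$.
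\end{proof}

\begin{rem}
One can see in coordinates why no base change is required. Suppose that $d=1$ and that $f(z,t)=t^k$ in a foliated chart. The fiber power is locally given by $t_1^k=\dots=t_s^k$, and $\Lambda$ is its smooth branch $t_1=\dots=t_s$. By adjunction, passing from the dualizing sheaf of the fiber power to $\omega_\Lambda$ subtracts $(s-1)(k-1)$ times the divisor $\{t=0\}$. On the diagonal, this is $s-1$ times the ramification divisor of $f$.
\end{rem}

\section{Positivity of tangent sheaves}\label{section:proofs}

The remaining deductions are formal, and follow the pattern of \cite[Section 3]{Ou23}.

\begin{proof}[Proof of Theorem \ref{thm-fol}]
We may assume that $Y=\p^d$. Let $\pi\colon X'\to X$ be a log resolution of $(X,D)$ on which the map to $\p^d$ becomes a morphism, and let $\cF'$ be the foliation induced on $X'$. Since $(X,D)$ is log canonical, we can write
\[
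K_{X'}+D'=\pi^*(K_X+D)+E,
\]
where $D'$ has snc support and coefficients in $[0,1]$, $\pi_*D'=D$, and $E$ is effective and $\pi$-exceptional. Let $\D$ be the horizontal part of $D'$, and let $A$ be an effective ample divisor on $X'$.

Fix a rational number $\varepsilon>0$. Since $-(K_X+D)$ is nef, the divisor
\[
M=-\pi^*(K_X+D)+\varepsilon A+\delta\D
\]
is ample for a small rational number $\delta>0$. Moreover,
\[
K_{X'}+(1-\delta)\D+M=E+\varepsilon A-(D'-\D)
\]
has effective horizontal part. Proposition \ref{prop-psef}, applied to $(1-\delta)\D$ and $M$, shows that
\[
K_{\cF'}+\D-\pi^*(K_X+D)+\varepsilon A
\]
is pseudoeffective. We let $\varepsilon$ tend to $0$ and push forward to $X$. As $\pi_*K_{\cF'}=K_{\cF}$ and $\pi_*\D=D-D_{ver}$, the resulting class is $K_{\cF}-K_X-D_{ver}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mov}]
Suppose that $\mumin(T_X)<0$. Let $\cF$ be the term of the Harder--Narasimhan filtration of $T_X$ which collects the graded pieces of positive slope. The other pieces have non-positive slope, and the last one has negative slope. Hence $\cF\neq T_X$, $\mumax(T_X/\cF)\leqslant0$, and
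\begin{equation}\label{eq:negative}
\alpha\cdot(K_{\cF}-K_X)=\alpha\cdot c_1(T_X/\cF)<0.
\end{equation}
Since $-K_X$ is nef, we have $\alpha\cdot c_1(T_X)\geqslant0$. So $\cF\neq0$, and $\mumin(\cF)>0$.

The Lie bracket induces an $\cO_X$-bilinear map $\cF\times\cF\to T_X/\cF$, and so a section of $(\cF^*\otimes\cF^*\otimes(T_X/\cF))^{**}$. By \eqref{eq:tensor}, this sheaf has negative maximal slope. The section is therefore zero, and $\cF$ is a foliation. By Proposition \ref{prop-alg}, it is induced by a dominant rational map. Theorem \ref{thm-fol} with $D=0$ now says that $K_{\cF}-K_X$ is pseudoeffective, which contradicts \eqref{eq:negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The class $\alpha$ of a Mehta--Ramanathan-general curve $C$ is movable, so $\mumin(T_X)\geqslant0$ by Theorem \ref{thm-mov}. By the restriction theorem recalled in Section \ref{section:slopes}, the bundle $T_X|_C$ has no quotient of negative degree. It is therefore nef.
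\end{proof}

\end{document}
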